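\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Ex}[1]{\mathrm{Ex}(#1)}
\newcommand{\midbin}{\binom{n}{\lfloor n/2\rfloor}}

\title{Counting matroids in minor-closed classes by their rank-3 contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pendavingh and van der Pol showed that asymptotically almost every matroid has an $N$-minor when $N$ is $U_{2,k}$, $U_{3,6}$, $P_6$, $Q_6$ or $R_6$. We give a short, self-contained proof, which also yields their upper bound on the number of exceptions. A matroid is determined by its contractions along a fixed small family of sets. In rank 3, excluding any of these minors has the same consequence: the long lines that avoid some bounded set of points are pairwise disjoint.
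\end{abstract}

\maketitle

\section{Introduction}
A large random graph is very likely to contain any given graph. The corresponding question for matroids is harder, because no convenient way of generating a uniformly random matroid is known, and one has to count instead. Let $\MM_n$ be the set of matroids on $\{1,\ldots,n\}$. A property holds for \emph{asymptotically almost every} matroid if the proportion of members of $\MM_n$ that have it tends to 1.

Mayhew, Newman, Welsh and Whittle \cite{MNWW} conjectured that each fixed sparse paving matroid is a minor of asymptotically almost every matroid. Pendavingh and van der Pol \cite{PvdP} established the following cases.

\begin{theorem}\label{thm:main}
Let $N$ be $U_{2,k}$ with $k\ge 2$, or one of $U_{3,6}$, $P_6$, $Q_6$, $R_6$. Then asymptotically almost every matroid has an $N$-minor.
\end{theorem}

Their proof has two halves. The first passes from small rank to arbitrary rank by means of covers by flats, a linear programming relaxation, a blow-up lemma and randomised rounding. The second bounds the size of such covers in small rank, with a separate analysis for each $N$. The passage from small rank can also be made with Shearer's entropy inequality, by a lemma of Bansal, Pendavingh and van der Pol \cite{BPvdP}; van der Pol \cite{vdP} used this to show that almost every matroid has an $M(K_4)$- or a $\mathcal{W}^3$-minor. That route still requires an analysis in small rank. Among other later results, the conjecture was proved for all uniform matroids in \cite{PvdPbases} by a more elaborate compression argument, and Critchlow \cite{Critchlow} obtained analogues within the class of sparse paving matroids.

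We keep the plan of \cite{PvdP} and simplify both halves. In Section~\ref{sec:contract}, we fix one small family of $(r-3)$-sets such that every $r$-set contains one of them. A matroid of rank $r$ can be read off from its contractions by these sets, so we can count directly, without flat covers, linear programming or entropy.

In Section~\ref{sec:small}, a single lemma replaces the separate analyses. The three hard cases $U_{3,6}$, $P_6$ and $Q_6$ are settled together by one greedy construction, which rests on the fact that five points cannot include two from each of three disjoint sets. We obtain Theorem~\ref{thm:main} along with the quantitative form proved in \cite{PvdP}, which is Theorem~\ref{thm:small} below. Section~\ref{sec:final} discusses a sharpening and the limits of the method.

The small families of Section~\ref{sec:contract} are Tur\'an systems, for which bounds of the order we need go back to Frankl and R\"odl \cite{FR}. We construct them by the standard method of choosing at random and repairing \cite{AS}, which also underlies the rounding step in \cite{PvdP}. Covering the points by the lines spanned by a maximal configuration is an idea from the treatment of $U_{3,6}$ in \cite{PvdP}; see \cite{PWW} for the structure of rank-3 matroids without a $U_{3,t}$-restriction. The contributions here are the description of a matroid by a fixed Tur\'an system, the common conclusion of Lemma~\ref{lem:plane}, and its proof by means of the three longest lines.

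\section{Notation and preliminaries}
\subsection{General notation}
Put $[n]:=\{1,\ldots,n\}$. The base of $\log$ is 2, and $\ln$ is the natural logarithm. Implied constants may depend on the class of matroids being counted, but never on $n$ or $r$.

\subsection{Matroids}
Our terminology is that of Oxley \cite{Oxley}. We write $\MM_{n,r}$ for the members of $\MM_n$ of rank $r$, and $\Ex{N}$ for the class of matroids with no $N$-minor.

In a simple matroid of rank 3, the elements are called \emph{points} and the flats of rank 2 are called \emph{lines}. A line is \emph{long} if it has at least three points. The ground set and the long lines determine the matroid. Distinct lines share at most one point, and therefore
\begin{equation}\label{eq:two}
\text{a line with three points in the union of two lines is one of those two lines.}
\end{equation}
The matroids $U_{3,6}$, $P_6$, $Q_6$ and $R_6$ are simple, of rank 3, and have six points. Their collinear triples are as follows: $U_{3,6}$ has none, $P_6$ has one, $Q_6$ has two with one point in common, and $R_6$ has two disjoint ones.

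We will compare our upper bound with Knuth's lower bound \cite{Knuth}, in the form given by a construction of Graham and Sloane \cite{GS}. We recall the proof.

\begin{theorem}\label{thm:knuth}
For $n\ge 2$, we have $\log|\MM_n|\ge \frac1n\midbin$.
\end{theorem}
\begin{proof}
Let $r=\lfloor n/2\rfloor$, and sort the $r$-subsets of $[n]$ by their sum modulo $n$. Some class $\Ucal$ has at least $\frac1n\binom nr$ members, and no two of them differ by a single exchange. Discard any subfamily of $\Ucal$ from the family of all $r$-sets. What remains is nonempty, and we claim that it satisfies the basis exchange axiom. Let $B,B'$ remain, and let $e\in B\setminus B'$. If $B'\setminus B=\{f\}$, then $B-e+f=B'$. Otherwise there are at least two sets $B-e+f$ with $f\in B'\setminus B$, and at most one of them is in $\Ucal$. So we obtain $2^{|\Ucal|}$ different matroids.
\end{proof}

\subsection{Binomial coefficients}
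We use the standard estimate $\midbin=\Theta(2^n/\sqrt n)$. Also, for $3\le r\le n$,
\begin{equation}\label{eq:binom}
\frac{\binom{n}{r-3}}{\binom r3}=\frac{\binom{n+3}{r}}{\binom{n+3}{3}}\le \frac{48}{n^3}\midbin,
\end{equation}
since $\binom{n+3}{3}\ge n^3/6$, and three applications of Pascal's rule give $\binom{n+3}{r}\le 8\midbin$.

\section{\label{sec:contract}Rank-3 contractions of a matroid}
\subsection{Tur\'an systems}
We first choose the sets to be contracted. They depend only on $n$ and $r$.

\begin{lemma}\label{lem:turan}
For $3\le r\le n$, there is a family $\Scal$ of $(r-3)$-subsets of $[n]$ such that every $r$-subset of $[n]$ contains a member of $\Scal$, and
\[
|\Scal|\le \frac{1+144\ln n}{n^3}\midbin .
\]
\end{lemma}
\begin{proof}
Select each $(r-3)$-set independently with probability $p:=\min\{1,\,3\ln n/\binom r3\}$. A given $r$-set contains no selected set with probability $(1-p)^{\binom r3}\le n^{-3}$. For each $r$-set where this happens, add one of its $(r-3)$-subsets. Now every $r$-set contains a member of the family, and the expected size of the family is at most
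\[
3\ln n\cdot\frac{\binom n{r-3}}{\binom r3}+\frac1{n^3}\binom nr .
\]
Some outcome is no larger than this, and \eqref{eq:binom} gives the bound.
\end{proof}

\subsection{Bounding a class by its members of rank 3}

\begin{theorem}\label{thm:count}
Let $\Mcal$ be a class of matroids closed under contraction. Suppose that there is a constant $C$ such that, for all $n$ and all $E\subseteq[n]$, at most $(n+1)^{Cn}$ members of $\Mcal$ have rank 3 and ground set $E$. Then
\[
\log|\Mcal\cap\MM_n|\le O\left(\frac{\log^2 n}{n^2}\midbin\right).
\]
\end{theorem}
\begin{proof}
Fix $r\ge3$ and take $\Scal$ from Lemma~\ref{lem:turan}. Given $M\in\Mcal\cap\MM_{n,r}$, we record for each $S\in\Scal$ either that $S$ is dependent or, if it is independent, the matroid $M/S$. The latter is a member of $\Mcal$ of rank 3 on $[n]\setminus S$.

This record determines $M$. Indeed, each $r$-set $B$ contains some $S\in\Scal$, and $B$ is a basis of $M$ exactly when $S$ is independent and $B\setminus S$ is a basis of $M/S$. Hence
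\[
\log|\Mcal\cap\MM_{n,r}|\le|\Scal|\log\left(1+(n+1)^{Cn}\right)=O\left(\frac{\log^2 n}{n^2}\midbin\right).
\]
For $r\le 2$, we have $\log|\MM_{n,r}|\le\binom nr\le n^2$. Summing the numbers of matroids over the $n+1$ possible ranks adds at most $\log(n+1)$ to the largest of these bounds.
\end{proof}

\section{\label{sec:small}Small minor-closed classes}
Throughout this section, $N$ is one of the matroids of Theorem~\ref{thm:main}. We prove the following stronger statement.

\begin{theorem}\label{thm:small}
We have
\[
\log|\Ex N\cap\MM_n|\le O\left(\frac{\log^2 n}{n^2}\midbin\right)=O\left(\frac{2^n}{n^{5/2}}\log^2n\right).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:small}]
Together with Theorem~\ref{thm:knuth}, this gives
\[
\log\frac{|\Ex N\cap\MM_n|}{|\MM_n|}\le-\left(1-O\left(\frac{\log^2n}{n}\right)\right)\frac1n\midbin\longrightarrow-\infty.\qedhere
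\]
\end{proof}

To prove Theorem~\ref{thm:small}, we verify the hypothesis of Theorem~\ref{thm:count} for $\Ex N$. Put $c:=k^2$ if $N=U_{2,k}$, and $c:=133$ otherwise. All the geometry is in the next lemma.

\begin{lemma}\label{lem:plane}
Let $M\in\Ex N$ be simple and of rank 3. Then there is a set $Y$ of at most $c$ points such that the long lines of $M$ that avoid $Y$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Write $E:=E(M)$. If $N=U_{2,k}$, then each line has fewer than $k$ points, and contracting a point shows that it lies on fewer than $k$ lines. So $|E|\le k^2$, and we take $Y=E$.

If $N=R_6$, let $Y$ consist of three points of a shortest long line $\ell$ (take $Y=\emptyset$ if there is no long line). A long line $m$ avoiding $Y$ would satisfy $|m\setminus\ell|\ge|\ell\setminus m|\ge3$. By \eqref{eq:two}, the set $Y$ and three points of $m\setminus\ell$ would then form an $R_6$-restriction. So no long line avoids $Y$.

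Now let $N$ be $U_{3,6}$, $P_6$ or $Q_6$. List all lines of $M$ so that $|\ell_1|\ge|\ell_2|\ge|\ell_3|\ge\cdots$; there are at least three, as $M$ has rank 3. Let $Z$ be the set of points on at least two of $\ell_1,\ell_2,\ell_3$, so that $|Z|\le3$. We may assume that two distinct long lines avoiding $Z$ meet, as otherwise $Y=Z$ will do. Choose triples $T$ and $T'$, one on each of these lines, that both contain the common point.

Start with $X$ equal to a pair of points of $T$, to $T$, or to $T\cup T'$, according as $N$ is $U_{3,6}$, $P_6$ or $Q_6$. By \eqref{eq:two}, the only collinear triples in $T\cup T'$ are $T$ and $T'$. For as long as possible, add to $X$ a point outside $Z$ that is on no line spanned by two points of $X$. No new collinear triple arises, so on reaching six points we would have $M|X\cong N$. The process therefore stops with $|X|\le5$. At that moment
\begin{equation}\label{eq:cover}
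E=Z\cup m_1\cup\cdots\cup m_t,
\end{equation}
where $m_1,\ldots,m_t$ are the lines spanned by pairs from $X$, and $t\le\binom52=10$.

The three sets $\ell_1\setminus Z$, $\ell_2\setminus Z$, $\ell_3\setminus Z$ are pairwise disjoint, and $X$ avoids $Z$. Since $|X|\le5$, some $\ell_i$ with $i\le3$ contains at most one point of $X$. This line is none of the $m_j$, so it meets each of them in at most one point, and \eqref{eq:cover} gives $|\ell_i|\le 3+10=13$. By the choice of the ordering, every line other than $\ell_1$ and $\ell_2$ has at most 13 points.

Let $Y$ be the union of $Z$ and those $m_j$ that differ from $\ell_1$ and $\ell_2$. Then $|Y|\le3+10\cdot13=133$, and $E=Y\cup\ell_1\cup\ell_2$ by \eqref{eq:cover}. By \eqref{eq:two}, a long line avoiding $Y$ is $\ell_1$ or $\ell_2$. If both avoid $Y$, then they are disjoint, because $\ell_1\cap\ell_2\subseteq Z\subseteq Y$.
\end{proof}

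\begin{lemma}\label{lem:rank3}
For each $E\subseteq[n]$, at most $(n+1)^{(c+3)n}$ members of $\Ex N$ have rank 3 and ground set $E$.
\end{lemma}
\begin{proof}
There are at most $(n+1)^n$ families of pairwise disjoint nonempty subsets of $[n]$: send each element to the least element of the set that contains it, or to 0 if there is none.

Let $M$ be a matroid to be counted. Let $M'$ be its simplification, obtained by keeping the least element of each parallel class, and let $Y$ be given by Lemma~\ref{lem:plane} for $M'$. Then $M$ is determined by $Y$ and the following families, each of which consists of pairwise disjoint nonempty sets:
\begin{enumerate}
\item the parallel classes of $M$, the remaining elements of $E$ being loops;
\item the long lines of $M'$ that avoid $Y$;
\item for each $y\in Y$, the sets $\ell\setminus\{y\}$, where $\ell$ is a long line of $M'$ through $y$.
\end{enumerate}
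There are at most $2^n\le(n+1)^n$ choices for $Y$, and there are at most $c+2$ families to choose.
\end{proof}

Theorem~\ref{thm:small} follows from Theorem~\ref{thm:count} with $\Mcal=\Ex N$ and $C=c+3$. This completes the proof of Theorem~\ref{thm:main}.

\section{\label{sec:final}Final remarks}
\subsection{Saving a logarithm}
Pikhurko \cite{Pikhurko} proved that there is an absolute constant $K$ such that, for all $3\le r\le n$, some family of at most $K\binom n{r-3}/\binom r3$ sets of size $r-3$ has a member inside every $r$-subset of $[n]$. Using this in place of Lemma~\ref{lem:turan} improves Theorem~\ref{thm:small} to
\[
\log|\Ex N\cap\MM_n|\le O\left(\frac{2^n}{n^{5/2}}\log n\right).
\]
The same bound follows by combining Lemma~\ref{lem:rank3} with the entropy lemma of \cite{BPvdP}.

\subsection{Seven points}
The proof of Lemma~\ref{lem:plane} needs $|X|\le5$, and so it does not reach $U_{3,7}$. In fact, Lemma~\ref{lem:rank3} is false for $N=U_{3,7}$, whatever the value of $c$. Take three disjoint lines of $q\ge3$ points each, labelled by the rows, columns and symbols of a Latin square of order $q$. Any set of cells of the square may be added as further three-point lines. This gives $2^{q^2}$ matroids of rank 3 on $3q$ points, and none has a $U_{3,7}$-minor, since three of any seven points lie on one of the original lines. This is a version of the obstruction from Dowling geometries described in \cite{PvdP}.

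\end{document}
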